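\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gL}{\mathfrak L}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

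\begin{document}

\title{Scattering matrices and Weyl functions\\ for arbitrary deficiency indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Behrndt, Malamud and Neidhardt expressed the scattering matrix of two selfadjoint extensions of a symmetric operator through the Weyl function, first for finite deficiency indices and later for trace class resolvent differences. We prove that their formula, read as a limit in the mean, holds whenever the wave operators exist. Conversely, if the Weyl function has weak boundary values and the operator given by the formula is densely defined and has dense range, then the wave operators exist and the formula holds as it stands. Convergence in the mean cannot be improved to convergence almost everywhere under any condition on singular values weaker than summability, nor under the assumption that the Weyl function has boundary values in norm.
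\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be a bounded selfadjoint operator in a separable Hilbert space $\cH$ and consider the expression $-\frac{d^2}{dx^2}+T$ in $L^2(\R_+,\cH)$. Each selfadjoint relation $\Theta$ in $\cH$ defines a selfadjoint realization $A_\Theta$ through the boundary condition $\{f(0),f'(0)\}\in\Theta$. If $A_0$ is the Dirichlet realization, then the wave operators
\begin{equation}\label{wave}
W_\pm=W_\pm(A_\Theta,A_0)=\slim_{t\to\pm\infty}e^{itA_\Theta}e^{-itA_0}P^{ac}(A_0)
\end{equation}
exist for every $\Theta$, see Section~\ref{s6}. The scattering operator $S_\Theta=W_+^*W_-$ commutes with $A_0$, and its fibres $S_\Theta(\la)$ in a spectral representation of $A_0$ form the scattering matrix. For $\dim\cH<\infty$ one has
\begin{equation}\label{formula}
S_\Theta(\la)=I+2i\sqrt{\im M(\la)}\,\bigl(\Theta-M(\la)\bigr)^{-1}\sqrt{\im M(\la)}
\end{equation}
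for a.e.\ $\la\in\R$, where $M(\la)=M(\la+i0)$ and $M(z)=i\sqrt{z-T}$ is the Weyl function. For $\dim\cH=\infty$ the resolvent difference of $A_\Theta$ and $A_0$ is in general not compact, the wave operators need not be complete, and $\Theta-M(\la)$ need not be boundedly invertible. It is then not even clear how \eqref{formula} should be read.

Formula \eqref{formula} was proved by J.~Behrndt, M.M.~Malamud and H.~Neidhardt \cite[Theorem~3.8]{BMN08} for selfadjoint extensions of any simple symmetric operator with finite deficiency indices; an equivalent expression had been found by V.M.~Adamyan and B.S.~Pavlov \cite{AP}. In \cite{BMN17} it was extended to trace class resolvent differences by means of specially adapted generalized boundary triplets, see also \cite{Ad}. A.~Mantile and A.~Posilicano \cite{MP} replaced the trace class condition by semiboundedness and a limiting absorption principle in weighted spaces. K.D.~Cherednichenko, A.V.~Kiselev and L.O.~Silva \cite{CKS} treated bounded parameters with the functional model of S.N.~Naboko \cite{N80}, using a Hilbert--Schmidt condition to reach the whole absolutely continuous subspace. For compact resolvent differences and Weyl functions with weak boundary values, Malamud and Neidhardt \cite{MN} proved that the absolutely continuous parts of the two extensions are unitarily equivalent.

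The aim of this paper is to determine the range of validity of \eqref{formula}. If $M(\la)$ is replaced by $M(z)$, $z\in\C_+$, then the right-hand side becomes a unitary operator $\Sigma(z)$. Our main result, Theorem~\ref{main}, says that
\begin{equation}\label{limformula}
S_\Theta(\la)=\lim_{\ep\to+0}\Sigma(\la+i\ep)
\end{equation}
in the mean \emph{whenever the wave operators exist}. No condition is imposed on the deficiency indices, the boundary triplet, the parameter or the resolvent difference, and completeness is not required. If $M$ has no boundary values, then the fibres are defined with the help of a Hilbert--Schmidt operator, and $\Sigma(z)$ is transported to them by a partial isometry.

There is a converse. Suppose that $M(\la+i0)$ exists weakly a.e. If the right-hand side of \eqref{formula} is densely defined and has dense range, then the wave operators exist and \eqref{formula} holds after taking the closure. If $\Theta-M(\la)$ is boundedly invertible a.e., then they are also complete (Theorem~\ref{literal}). The last condition is automatic for compact resolvent differences, so the unitary equivalence of \cite{MN} is realized by wave operators (Corollary~\ref{compact}).

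One would like \eqref{limformula} to hold almost everywhere. This is true for trace class resolvent differences in every boundary triplet (Proposition~\ref{pointwise}), and Theorem~\ref{counter} shows that the trace class is the exact threshold: there are complete scattering systems with singular values below any prescribed non-summable sequence for which the limit fails to exist on a set of positive measure. It can also fail when $M(\la+i0)$ exists a.e.\ in the operator norm. We do not give a necessary and sufficient condition for the existence of the wave operators.

Several ingredients are classical. The passage from time limits to resolvents in Lemma~\ref{abel} is the usual starting point of stationary scattering theory \cite{BW,Y}, and stationary formulas in the form of spectral integrals were derived from the time-dependent theory in \cite{AGJ}. Operators of the type $\Sigma(z)$ at nonreal points, and fibres defined by Hilbert--Schmidt operators, were used by A.~Pushnitski \cite{P} and N.~Azamov \cite{Az}, respectively. The vectors in Lemma~\ref{eigen} are analogues of Naboko's smooth vectors \cite{N80,CKS}, and the estimate behind them is of Kato smoothness type \cite{K}.

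The paper is arranged as follows. Section~\ref{s2} collects facts from extension theory and fixes the spectral representation. The main theorem is proved in Section~\ref{s3}. Section~\ref{s4} deals with Weyl functions having boundary values, and Section~\ref{s5} with convergence almost everywhere. In Section~\ref{s6} we return to the example above.

\medskip
\noindent{\bf Notations.} All Hilbert spaces are separable, scalar products are linear in the first argument, and $a\otimes b=(\cdot,b)a$. We write $[\cH]$ for the bounded operators in $\cH$, $s_n(\cdot)$ for singular values, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. For a selfadjoint operator with index $j$, the spectral measure is $E_j$, the resolvent is $R_j(z)$, and
\[
U_j(z)=I+2i(\im z)R_j(z)
\]
is the unitary Cayley transform, so that $U_j(z)R_j(\bar z)=R_j(z)$. In limit relations $z=\la+i\ep$ and $\ep\to+0$, and ``a.e.''\ refers to Lebesgue measure.

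\section{Extensions of symmetric operators}\label{s2}

\subsection{Boundary triplets and Weyl functions}

The facts in this subsection can be found in \cite{DM91,DM95,BHS}. Let $A$ be a densely defined closed symmetric operator in $\gH$ with equal, possibly infinite, deficiency indices. A \emph{boundary triplet} $\Pi=\{\cH,\Gamma_0,\Gamma_1\}$ for $A^*$ consists of a Hilbert space $\cH$ and a linear surjection $\Gamma=(\Gamma_0,\Gamma_1)^\top:\dom A^*\to\cH\oplus\cH$ with
\[
(A^*f,g)-(f,A^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\]
The selfadjoint extensions of $A$ are the operators $A_\Theta=A^*\uhr\Gamma^{-1}\Theta$, where $\Theta$ is a selfadjoint relation in $\cH$. One of them is $A_0=A^*\uhr\ker\Gamma_0$, and any given selfadjoint extension plays this role for a suitable $\Pi$.

The \emph{$\gamma$-field} $\gamma(z)=(\Gamma_0\uhr\ker(A^*-z))^{-1}$ and the \emph{Weyl function} $M(z)=\Gamma_1\gamma(z)$ are holomorphic on $\rho(A_0)$, take bounded values, and satisfy
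\begin{gather}
\gamma(z)-\gamma(\zeta)=(z-\zeta)R_0(z)\gamma(\zeta),\label{gam}\\
M(z)-M(\zeta)^*=(z-\bar\zeta)\gamma(\zeta)^*\gamma(z).\label{weyl}
\end{gather}
In particular $M(\bar z)=M(z)^*$ and
\begin{equation}\label{imM}
\im M(z)=\ep\,\gamma(z)^*\gamma(z)=\ep\,\gamma(\bar z)^*\gamma(\bar z),\qquad z=\la+i\ep\in\C_+.
\end{equation}
For nonreal $z$ one has Krein's formula
\begin{equation}\label{krein}
R_\Theta(z)=R_0(z)+\gamma(z)N(z)\gamma(\bar z)^*,\qquad N(z):=\bigl(\Theta-M(z)\bigr)^{-1}\in[\cH].
\end{equation}
Both $M$ and $N$ are Nevanlinna functions. The operator $A$ is \emph{simple} if the vectors $\gamma(z)h$, $z\in\C\setminus\R$, $h\in\cH$, are total in $\gH$. In general $A$ is the orthogonal sum of a simple and a selfadjoint operator. The latter is a common part of all selfadjoint extensions and does not take part in the scattering.

\begin{rem}\label{general}
Apart from Corollary~\ref{compact}, Sections~\ref{s3} and \ref{s4} use only \eqref{gam}--\eqref{krein}, the injectivity of $\gamma(z)$, and simplicity. They therefore apply to the generalized triplets of \cite{BMN17}, with $\Theta=0$. They also apply to boundary triplets for nondensely defined $A$, see \cite{BHS}. Taking for $A$ the simple part of the intersection of the graphs, one covers in this way every pair of selfadjoint operators.
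\end{rem}

\subsection{Boundary values and a spectral representation}

We use three standard results on selfadjoint operators $H_0$, $H_1$, see \cite{Y}.
\begin{itemize}
\item[(F)] The function $\frac\ep\pi(R_0(z)f,R_0(z)g)=\frac\ep\pi(R_0(\bar z)f,R_0(\bar z)g)$ is the Poisson integral of the measure $(E_0(\cdot)f,g)$. It tends a.e.\ to the density of the absolutely continuous part of this measure, and it does so in $L^1(\R)$ if the measure is absolutely continuous.
\item[(BE)] If $G_1,G_2$ are Hilbert--Schmidt operators, then $G_1R_0(\la\pm i\ep)G_2^*$ converges in norm for a.e.\ $\la$ \cite{BE}. In particular, $G_1R_0(\la\pm i\ep)f$ converges a.e.\ for each vector $f$.
\item[(BK)] If $R_1(i)-R_0(i)$ is of trace class, then $W_\pm(H_1,H_0)$ exist and are complete, that is, their range is $\gH^{ac}(H_1)$ \cite{BK}.
\end{itemize}

\begin{defn}
An operator $K\in[\cH]$ with dense range is called \emph{admissible} if $M_K(z):=K^*M(z)K$ has a weak limit $M_K(\la)\in[\cH]$ as $\ep\to+0$ for a.e.\ $\la\in\R$.
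\end{defn}

Since $M(z)=M(i)^*+(z+i)\gamma(i)^*(I+(z-i)R_0(z))\gamma(i)$, every Hilbert--Schmidt operator with dense range is admissible by (BE). So admissible operators always exist, and $K=I$ is one if $\dim\cH<\infty$. For admissible $K$ we put
\[
Y(z)=\sqrt{\im M_K(z)},\qquad Y(\la)=\sqrt{\im M_K(\la)},\qquad \cH_\la=\overline{\ran}\,Y(\la).
\]
Let $Q(\la)$ be the orthogonal projection onto $\cH_\la$, and let $L^2(\R,\cH_\la)$ be the space of all $u\in L^2(\R,\cH)$ with $u(\la)\in\cH_\la$ a.e. The next two lemmas are essentially known, cf.\ \cite{MN,BMN17}.

\begin{lem}\label{strong}
Let $K$ be admissible. For a.e.\ $\la$ the operators $M_K(z)$, $M_K(z)^*$ and $Y(z)$ are bounded for $0<\ep\le1$ and converge strongly to $M_K(\la)$, $M_K(\la)^*$ and $Y(\la)$.
\end{lem}

\begin{proof}
The bound follows from the uniform boundedness principle. The function $(M_K(z)+i)^{-1}$ is holomorphic and contractive in $\C_+$, so it and its adjoint have strong limits a.e.\ \cite[Section~V.2]{SF}. By the bound, both limits are bounded below. Hence they are boundedly invertible and the inverses converge strongly. Finally, the square root is strongly continuous on bounded sets of nonnegative operators.
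\end{proof}

\begin{lem}\label{spec}
Let $A$ be simple and let $K$ be admissible. Then
\begin{equation}\label{Phi}
\bigl(\Phi\,\gamma(\zeta)Kh\bigr)(\la)=\frac{Y(\la)h}{\sqrt\pi\,(\la-\zeta)},\qquad h\in\cH,\ \zeta\in\C\setminus\R,
\end{equation}
defines a partial isometry $\Phi$ from $\gH$ onto $L^2(\R,\cH_\la)$ with initial space $\gH^{ac}(A_0)$, which transforms $A_0$ into multiplication by $\la$.
\end{lem}

\begin{proof}
Put $g_h=\gamma(i)Kh$. By \eqref{imM}, \eqref{gam} and (F),
\[
\|Y(\la)h\|^2=\lim\ep\,\|g_h+(z-i)R_0(z)g_h\|^2=\pi(1+\la^2)\frac{d}{d\la}(E_0(\la)g_h,g_h)
\]
a.e. By polarization, the assignment
\[
E_0(\delta)P^{ac}(A_0)g_h\mapsto\pi^{-1/2}\chi_\delta(\la)(\la-i)^{-1}Y(\la)h,\qquad \delta\subset\R\ \text{Borel},
\]
extends to a linear isometry. The vectors on the left are total in $\gH^{ac}(A_0)$, because $A$ is simple and $\gamma(\zeta)Kh=(A_0-i)R_0(\zeta)g_h$. Those on the right are total in $L^2(\R,\cH_\la)$. Extending by zero to the singular subspace we obtain $\Phi$.
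\end{proof}

\section{The scattering matrix as a limit}\label{s3}

In this section $A$ is simple, $\Pi$ is a boundary triplet for $A^*$, $\Theta$ is a selfadjoint relation in $\cH$, and $K$ is admissible. We begin with the algebraic meaning of the right-hand side of \eqref{formula}.

\begin{lem}\label{alg}
Let $X\in[\cH]$, $\im X\ge0$ and $Y=\sqrt{\im X}$. Let $\cD^+[X]$ and $\cD^-[X]$ be the sets of all $v\in\overline{\ran}\,Y$ such that $Yv$ belongs to $\ran(\Theta-X)$ and to $\ran(\Theta-X^*)$, respectively. Then
\[
\Sigma[X]:=I+2iY(\Theta-X)^{-1}Y
\]
is single-valued and maps $\cD^+[X]$ isometrically onto $\cD^-[X]$.
\end{lem}

\begin{proof}
Let $\{w,w'\}\in\Theta$ and $w'-Xw=Yv$. Since $(w',w)$ is real, we have $\im(v,Yw)=-\|Yw\|^2$, and so $\|v+2iYw\|=\|v\|$. In particular $v=0$ implies $Yw=0$. The equation $w'-Xw=Yv$ is equivalent to $w'-X^*w=Y(v+2iYw)$, which identifies the range.
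\end{proof}

For $z\in\C_+$ the operator $\Sigma(z):=\Sigma[M(z)]$ is thus unitary in $\cH$. Let $\sqrt{\im M(z)}\,K=V(z)Y(z)$ be the polar decomposition and put
\begin{equation}\label{SigmaK}
\Sigma_K(z):=V(z)^*\Bigl(I+2i\sqrt{\im M(z)}\,\bigl(\Theta-M(z)\bigr)^{-1}\sqrt{\im M(z)}\Bigr)V(z).
\end{equation}
This is a contraction which depends measurably on $z$. If $K=I$, then $V(z)=I$ and $\Sigma_K(z)=\Sigma(z)$.

With any pair $\{H_1,H_0\}$ of selfadjoint operators we associate the forms
\begin{equation}\label{sigma}
\sigma_z[f,g]:=\frac\ep\pi\bigl(U_1(z)R_0(\bar z)f,R_0(z)g\bigr),\qquad z=\la+i\ep\in\C_+.
\end{equation}
They are close to the scattering operator on the one hand and to $\Sigma_K(z)$ on the other, as the following two lemmas show.

\begin{lem}\label{abel}
Assume that $W_\pm=W_\pm(H_1,H_0)$ exist and let $S=W_+^*W_-$. For $f,g\in\gH^{ac}(H_0)$ the functions $\la\mapsto\sigma_{\la+i\ep}[f,g]$ tend to $\frac{d}{d\la}(E_0(\la)Sf,g)$ in $L^1(\R)$.
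\end{lem}

\begin{proof}
By Plancherel's theorem, $\frac\ep\pi\int\|R_0(\la\pm i\ep)f\|^2d\la=\|f\|^2$ and
\begin{multline*}
\frac\ep\pi\int_\R\bigl\|R_1(\la\pm i\ep)W_\pm f-R_0(\la\pm i\ep)f\bigr\|^2d\la\\
=2\ep\int_0^\infty e^{-2\ep t}\bigl\|e^{\mp itH_1}W_\pm f-e^{\mp itH_0}f\bigr\|^2dt\longrightarrow0.
\end{multline*}
Up to an error which tends to zero in $L^1(\R)$, we may therefore replace $\sigma_z[f,g]$ by
\[
\frac\ep\pi\bigl(U_1(z)R_1(\bar z)W_-f,R_1(z)W_+g\bigr)=\frac\ep\pi\bigl(R_1(z)W_-f,R_1(z)W_+g\bigr).
\]
This is the Poisson integral of the absolutely continuous measure
\[
(E_1(\cdot)W_-f,W_+g)=(E_0(\cdot)Sf,g),
\]
and (F) applies.
\end{proof}

\begin{lem}\label{key}
Let $\sigma_z$ be the form \eqref{sigma} of the pair $\{A_\Theta,A_0\}$. Then for all $f,g\in\gH$
\[
\sigma_z[f,g]-\bigl(\Sigma_K(z)(\Phi f)(\la),(\Phi g)(\la)\bigr)\longrightarrow0\qquad\text{for a.e. }\la\in\R.
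\]
\end{lem}

\begin{proof}
Let $d[f,g](\la)$ be the upper limit of the modulus of the left-hand side. It is subadditive in $f$ and in $g$, and by (F) and Lemma~\ref{spec}
\[
d[f,g](\la)\le2\,\|(\Phi f)(\la)\|\,\|(\Phi g)(\la)\|\quad\text{a.e.}
\]
If $f_n\to f$, then $(\Phi f_n)(\la)\to(\Phi f)(\la)$ a.e.\ along a subsequence. Hence it suffices to treat $f$ and $g$ from a total set, and we take $f=\gamma(\zeta)Kh$, $g=\gamma(\xi)Kk$.

By \eqref{gam} we have $U_0(z)\gamma(\bar z)=\gamma(z)$. Together with \eqref{krein} and \eqref{imM} this gives $U_\Theta(z)\gamma(\bar z)=\gamma(z)(I+2iN(z)\im M(z))$, and therefore
\begin{equation}\label{ident}
\begin{split}
\ep K^*\gamma(z)^*U_\Theta(z)\gamma(\bar z)K&=K^*\sqrt{\im M(z)}\,\Sigma(z)\sqrt{\im M(z)}\,K\\
&=Y(z)\Sigma_K(z)Y(z).
\end{split}
\end{equation}
Again by \eqref{gam},
\[
(\bar z-\zeta)R_0(\bar z)f=\gamma(\bar z)Kh-f,\qquad(z-\xi)R_0(z)g=\gamma(z)Kk-g.
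\]
The norms $\sqrt\ep\,\|\gamma(\bar z)Kh\|=\|Y(z)h\|$ and $\sqrt\ep\,\|\gamma(z)Kk\|=\|Y(z)k\|$ stay bounded for a.e.\ $\la$. So \eqref{ident} and Lemma~\ref{strong} yield
\begin{align*}
\pi(\la-\zeta)(\la-\bar\xi)\,\sigma_z[f,g]&=\bigl(\Sigma_K(z)Y(z)h,Y(z)k\bigr)+o(1)\\
&=\bigl(\Sigma_K(z)Y(\la)h,Y(\la)k\bigr)+o(1)
\end{align*}
a.e. By \eqref{Phi} this is the assertion.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $A$ be a densely defined closed simple symmetric operator with equal deficiency indices $n_\pm(A)\le\infty$, let $\Pi$ be a boundary triplet for $A^*$ with Weyl function $M$, let $\Theta$ be a selfadjoint relation in $\cH$, and let $K$ be admissible. Assume that the wave operators \eqref{wave} exist. Then the scattering matrix $\{S_\Theta(\la)\}$ in the spectral representation $L^2(\R,\cH_\la)$ and the function \eqref{SigmaK} are related as follows.
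\begin{enumerate}
\item[\rm(i)] For all $u,v\in L^2(\R,\cH_\la)$,
\[
\lim_{\ep\to+0}\int_\R\bigl|\bigl((\Sigma_K(\la+i\ep)-S_\Theta(\la))u(\la),v(\la)\bigr)\bigr|\,d\la=0.
\]
\item[\rm(ii)] If $\ran W_-\subseteq\ran W_+$, in particular if the wave operators are complete, then for all $u\in L^2(\R,\cH_\la)$
\[
\lim_{\ep\to+0}\int_\R\bigl\|(\Sigma_K(\la+i\ep)-S_\Theta(\la))u(\la)\bigr\|^2d\la=0.
\]
\item[\rm(iii)] There is a sequence $\ep_n\to+0$ such that $Q(\la)\Sigma_K(\la+i\ep_n)\uhr\cH_\la$ tends to $S_\Theta(\la)$ for a.e.\ $\la$, weakly in general and strongly in case {\rm(ii)}.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Lemmas~\ref{abel} and \ref{key} to $f=\Phi^*u$, $g=\Phi^*v$. The density in Lemma~\ref{abel} is $(S_\Theta(\la)u(\la),v(\la))$. So the integrand tends to zero in measure on every bounded interval. It is dominated by the integrable function $2\|u(\la)\|\|v(\la)\|$.

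(ii) Here $S_\Theta$ is isometric on $\gH^{ac}(A_0)$. As $\Sigma_K(z)$ is a contraction, the integral does not exceed
\[
2\|u\|^2-2\re\int_\R\bigl(\Sigma_K(\la+i\ep)u(\la),S_\Theta(\la)u(\la)\bigr)d\la,
\]
which tends to zero by (i).

(iii) Choose countably many $u_j\in L^2(\R,\cH_\la)$ whose values are total in $\cH_\la$ a.e., and apply (i) or (ii) together with a diagonal argument.
\end{proof}

\section{Weyl functions with boundary values}\label{s4}

Throughout this section $A$ is simple and the weak limit $M(\la)=M(\la+i0)$ exists a.e. We take $K=I$, so that $Y(\la)=\sqrt{\im M(\la)}$. The existence of the wave operators is no longer assumed.

Let $\Lambda_n$ be the set of all $\la\in[-n,n]$ at which the conclusion of Lemma~\ref{strong} holds and $\|M(\la+i\ep)\|\le n$ for $0<\ep\le1$. These sets exhaust $\R$ up to a null set. Let $\cB$ be the space of bounded measurable $\cH$-valued functions which vanish outside some $\Lambda_n$. We write $M^+(\la)=M(\la)$ and $M^-(\la)=M(\la)^*$. By $P_\pm$ we denote the orthogonal projections in $L^2(\R,\cH)$ onto the Hardy spaces of $\C_\pm$.

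\begin{lem}\label{Psi}
Let $w\in\cB$ vanish outside $\Lambda_n$. Then the limits
\[
\Psi_\pm w:=\lim_{\ep\to+0}\frac1{\sqrt\pi}\int_\R\gamma(\la\pm i\ep)w(\la)\,d\la
\]
exist in $\gH$, and for nonreal $\zeta$
\begin{align}
\|\Psi_\pm w\|^2&\le4n\,\|w\|\,\|P_\mp w\|,\label{Psi1}\\
\gamma(\bar\zeta)^*\Psi_\pm w&=\frac1{\sqrt\pi}\int_\R\frac{(M^\pm(\la)-M(\zeta))w(\la)}{\la-\zeta}\,d\la,\label{Psi2}\\
R_0(\zeta)\Psi_\pm w&=\Psi_\pm\frac{w}{\cdot-\zeta}-\frac{\gamma(\zeta)}{\sqrt\pi}\int_\R\frac{w(\la)}{\la-\zeta}\,d\la,\label{Psi3}\\
\Psi_+w-\Psi_-w&=2i\,\Phi^*Yw.\label{Psi4}
\end{align}
\end{lem}

\begin{proof}
Put $y_\ep=\int\gamma(\la+i\ep)w(\la)\,d\la$, $M_\ep=M(\cdot+i\ep)$, and
\[
(C_\eta a)(\mu)=\int_\R\frac{a(\la)}{\la-\mu+i\eta}\,d\la,\qquad\eta>0.
\]
By \eqref{weyl},
\[
(y_\ep,y_\delta)=(C_{\ep+\delta}M_\ep w,w)-(C_{\ep+\delta}w,M_\delta w).
\]
In $L^2(\R,\cH)$ we have $M_\ep w\to M^+w$, $\|C_\eta\|\le2\pi$, and $C_\eta\to-2\pi iP_-$ strongly. Hence $(y_\ep,y_\delta)\to4\pi\im(M^+w,P_-w)$ as $\ep,\delta\to+0$. This shows that $y_\ep$ converges and proves \eqref{Psi1} for $\Psi_+$. For $\Psi_-$ the argument is the same, with $2\pi iP_+$ in place of $-2\pi iP_-$.

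Formula \eqref{Psi2} follows from \eqref{weyl}. Formula \eqref{Psi3} follows from \eqref{gam}; the error made in replacing $(\la\pm i\ep-\zeta)^{-1}$ by $(\la-\zeta)^{-1}$ is $O(\sqrt\ep)$, since $\|\gamma(\la\pm i\ep)\|^2\le n/\ep$ on $\Lambda_n$. Finally, \eqref{Phi} gives
\begin{equation}\label{Phistar}
\gamma(\bar\zeta)^*\Phi^*u=\frac1{\sqrt\pi}\int_\R\frac{Y(\la)u(\la)}{\la-\zeta}\,d\la.
\end{equation}
So the two sides of \eqref{Psi4} have the same image under every $\gamma(\bar\zeta)^*$, and they coincide by simplicity.
\end{proof}

\begin{lem}\label{eigen}
Let $v,w,w'\in\cB$ satisfy, for a.e.\ $\la$,
\begin{equation}\label{triple}
v(\la)\in\cH_\la,\quad\{w(\la),w'(\la)\}\in\Theta,\quad w'(\la)-M(\la)w(\la)=Y(\la)v(\la).
\end{equation}
Put $\tilde v=v+2iYw$ and, for bounded Borel functions $\varphi$ on $\R$,
\[
x[\varphi]:=\Phi^*(\varphi v)+\Psi_+(\varphi w)=\Phi^*(\varphi\tilde v)+\Psi_-(\varphi w),\qquad x:=x[1].
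\]
Then $R_\Theta(\zeta)x=x[(\cdot-\zeta)^{-1}]$ for nonreal $\zeta$, and
\begin{equation}\label{asym}
x=\lim_{t\to-\infty}e^{itA_\Theta}e^{-itA_0}\Phi^*v=\lim_{t\to+\infty}e^{itA_\Theta}e^{-itA_0}\Phi^*\tilde v.
\end{equation}
\end{lem}

\begin{proof}
The two expressions for $x[\varphi]$ agree by \eqref{Psi4}. From \eqref{Psi2}, \eqref{Phistar} and \eqref{triple} we get
\begin{equation}\label{gx}
\gamma(\bar\zeta)^*x=\frac1{\sqrt\pi}\int_\R\frac{w'(\la)-M(\zeta)w(\la)}{\la-\zeta}\,d\la.
\end{equation}
Since $N(\zeta)(w'(\la)-M(\zeta)w(\la))=w(\la)$, the term $\gamma(\zeta)N(\zeta)\gamma(\bar\zeta)^*x$ in \eqref{krein} cancels the last term in \eqref{Psi3}. This proves the first assertion.

By \eqref{Psi1} the map $\varphi\mapsto x[\varphi]$ is continuous in the supremum norm. The functions $(\cdot-\zeta)^{-1}$ are total in $C_0(\R)$, so $\varphi(A_\Theta)x=x[\varphi]$ for all $\varphi\in C_0(\R)$. Take $\varphi=\varphi_0$ and $\varphi=e_t\varphi_0$, where $e_t(\la)=e^{-it\la}$ and $\varphi_0\in C_0(\R)$ equals one on the supports of $v$ and $w$. We obtain
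\[
e^{-itA_\Theta}x=x[e_t]=e^{-itA_0}\Phi^*v+\Psi_+(e_tw)=e^{-itA_0}\Phi^*\tilde v+\Psi_-(e_tw).
\]
By the Paley--Wiener theorem $P_\mp(e_tw)\to0$ as $t\to\mp\infty$. Now \eqref{asym} follows from \eqref{Psi1}.
\end{proof}

For completeness of the wave operators we need to control $N(z)$ off the real axis. No compactness is required for this.

\begin{lem}\label{inverse}
If $0\in\rho(\Theta-M(\la))$ for a.e.\ $\la$, then for a.e.\ $\la$ the operators $N(z)$ and $N(z)^*$ converge strongly to $N(\la):=(\Theta-M(\la))^{-1}$ and $N(\la)^*$.
\end{lem}

\begin{proof}
Let $\{w,w'\}\in\Theta$ and $p_\pm=w'\pm iw$, so that $\|p_\pm\|^2=\|w\|^2+\|w'\|^2$. The Cayley transform $\theta(z)=I-2i(M(z)+i)^{-1}$ is a contraction, and
\begin{equation}\label{cay}
p_--\theta(z)p_+=2i\,(M(z)+i)^{-1}\bigl(w'-M(z)w\bigr).
\end{equation}
The bounded harmonic function $\psi(z)=\re(p_--\theta(z)p_+,p_-)$ therefore satisfies
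\[
\tfrac12\|p_--\theta(z)p_+\|^2\le\psi(z)\le2\,\|w'-M(z)w\|\,\|p_+\|.
\]
These relations persist a.e.\ on the real axis.

Let $\cE_n$ be the set of all $\la\in\Lambda_n$ with $\|N(\la)\|\le n$. It is measurable, since the last condition can be tested on a countable dense subset of $\Theta$. On $\cE_n$ we have $\|p_+\|\le(1+n+n^2)\|w'-M(\la)w\|$. So \eqref{cay} gives $\psi(\la)\ge c_n\|p_+\|^2$ on $\cE_n$, where $c_n>0$ depends only on $n$. The Poisson formula yields $\psi(z)\ge c_n\omega_z(\cE_n)\|p_+\|^2$, where $\omega_z$ is harmonic measure. Consequently
\[
\|w\|\le\|p_+\|\le\frac{2\,\|w'-M(z)w\|}{c_n\,\omega_z(\cE_n)},\qquad\text{that is,}\qquad\|N(z)\|\le\frac2{c_n\,\omega_z(\cE_n)}.
\]
As $\omega_{\la+i\ep}(\cE_n)\to1$ a.e.\ on $\cE_n$, the norm of $N(z)$ stays bounded for a.e.\ $\la$. It remains to use Lemma~\ref{strong} and the identity
\[
N(z)-N(\la)=N(z)\bigl(M(z)-M(\la)\bigr)N(\la),
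\]
together with its analogue for $N(z)^*$.
\end{proof}

\begin{thm}\label{literal}
Let $A$ be a densely defined closed simple symmetric operator with equal deficiency indices $n_\pm(A)\le\infty$, let $\Pi$ be a boundary triplet for $A^*$ whose Weyl function has weak limits $M(\la)=M(\la+i0)$ a.e., and let $\Theta$ be a selfadjoint relation in $\cH$. Let $\Sigma[M(\la)]$ be the right-hand side of \eqref{formula}, as defined in Lemma~{\rm\ref{alg}}.
\begin{enumerate}
\item[\rm(i)] If the wave operators \eqref{wave} exist, then $S_\Theta(\la)$ is an extension of $\Sigma[M(\la)]$ for a.e.\ $\la$.
\item[\rm(ii)] If $\cD^\pm[M(\la)]$ are dense in $\cH_\la$ for a.e.\ $\la$, then the wave operators exist and have the same range, and $S_\Theta(\la)$ is the closure of $\Sigma[M(\la)]$ for a.e.\ $\la$.
\item[\rm(iii)] If $0\in\rho(\Theta-M(\la))$ for a.e.\ $\la$, then the wave operators exist and are complete, and \eqref{formula} holds on $\cH_\la$ for a.e.\ $\la$.
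\end{enumerate}
\end{thm}

\begin{proof}
Let $\cG_\la\subseteq\cH^3$ be the space of all triples which satisfy \eqref{triple} at the point $\la$. It is the kernel of a bounded operator $B(\la)$ depending measurably on $\la$. Hence the projection $\slim_m(I+mB(\la)^*B(\la))^{-1}$ onto $\cG_\la$ is measurable. Apply it to a countable dense subset of $\cH^3$ and multiply by the functions $\chi_{\Lambda_n}$. This gives countably many triples $(v_j,w_j,w_j')$ as in Lemma~\ref{eigen} whose values are total in $\cG_\la$ a.e.

(i) By \eqref{asym} we have $W_-\Phi^*v_j=W_+\Phi^*\tilde v_j$, so $S_\Theta(\la)v_j(\la)=\tilde v_j(\la)$ a.e. By linearity and continuity, $S_\Theta(\la)v=v+2iY(\la)w$ for all $(v,w,w')\in\cG_\la$.

(ii) The values $v_j(\la)$ are total in $\cH_\la$, and by Lemma~\ref{alg} so are the values $\tilde v_j(\la)$. Thus both families $\chi_\delta v_j$ and $\chi_\delta\tilde v_j$, with Borel sets $\delta$, are total in $L^2(\R,\cH_\la)$. By \eqref{asym} the limits \eqref{wave} exist on total subsets of $\gH^{ac}(A_0)$, hence everywhere. Both ranges equal the closed span of the corresponding vectors $x$. The last claim follows from (i).

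(iii) Here $\cD^\pm[M(\la)]=\cH_\la$, so only completeness remains to be shown. Let $g=\gamma(\zeta)k$ with $\zeta$ nonreal and $k\in\cH$. By \eqref{gam}, \eqref{weyl} and \eqref{krein},
\[
(\bar z-\zeta)R_\Theta(\bar z)g=\gamma(\bar z)q(z)-g,\qquad q(z):=k+N(z)^*\bigl(M(z)^*-M(\zeta)\bigr)k.
\]
By Lemmas~\ref{strong} and \ref{inverse}, $q(z)$ tends a.e.\ to the vector $q(\la)$ given by the same formula. So (F) and \eqref{imM} show that
\[
\|P^{ac}(A_\Theta)g\|=\|u\|,\qquad u(\la):=\frac{Y(\la)q(\la)}{\sqrt\pi\,(\la-\zeta)}.
\]
On the other hand, in Lemma~\ref{eigen} we now have $w(\la)=N(\la)Y(\la)v(\la)$. Formula \eqref{gx}, with $\bar\zeta$ in place of $\zeta$, gives
\[
(W_-\Phi^*v,g)=(\gamma(\zeta)^*x,k)=\int_\R(v(\la),u(\la))\,d\la.
\]
These $v$ are total, so $\Phi W_-^*g=u$ and $\|W_-^*g\|=\|P^{ac}(A_\Theta)g\|$. Thus the orthogonal projection $P^{ac}(A_\Theta)-W_-W_-^*$ vanishes on a total set and is zero.
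\end{proof}

\begin{cor}\label{compact}
Let $A$, $\Pi$ and $\Theta$ be as in Theorem~{\rm\ref{literal}} and assume that $R_\Theta(i)-R_0(i)$ is compact. Then $0\in\rho(\Theta-M(\la))$ a.e. Hence the wave operators exist and are complete, and \eqref{formula} holds.
\end{cor}

\begin{proof}
By \cite[Theorem~2]{DM91} the assumption means that $(\Theta-i)^{-1}$ is compact. Fix $n$ and decompose $\cH=\cH_1\oplus\cH_2$, $\Theta=\Theta_1\oplus\Theta_2$, where $\Theta_1$ is a matrix in the finite dimensional space $\cH_1$ and $\|\Theta_2^{-1}\|\le1/(2n)$. For $X=(X_{jk})\in[\cH]$ with $\|X\|\le n$, the operator $(\Theta_2-X_{22})^{-1}=(I-\Theta_2^{-1}X_{22})^{-1}\Theta_2^{-1}$ is bounded. The Schur complement
\[
F[X]=\Theta_1-X_{11}-X_{12}(\Theta_2-X_{22})^{-1}X_{21}
\]
is a strongly continuous function of such $X$. It is invertible if and only if $0\in\rho(\Theta-X)$, and then $F[X]^{-1}$ is the compression of $(\Theta-X)^{-1}$ to $\cH_1$.

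For $\la\in\Lambda_n$ we have $F[M(z)]\to F[M(\la)]$. The inverses $F[M(z)]^{-1}$ are values of a matrix Nevanlinna function, the compression of $N$, and so they have finite limits a.e. Hence $F[M(\la)]$ is invertible a.e.\ on $\Lambda_n$.
\end{proof}

\begin{rem}
For $\dim\cH<\infty$, Corollary~\ref{compact} is \cite[Theorem~3.8]{BMN08}. For the triplets used in \cite{BMN17}, the limit $M(\la)$ exists and is boundedly invertible a.e. So the formula obtained there is a case of Theorem~\ref{literal}(iii), see Remark~\ref{general}. In contrast to the smooth theory \cite{Y,MP}, Theorem~\ref{literal} makes no assumption on $N(z)$ for nonreal $z$.
\end{rem}

\section{Convergence almost everywhere}\label{s5}

Assume that the wave operators exist. We say that \eqref{limformula} holds \emph{pointwise} if, for a.e.\ $\la$, the operators $Q(\la)\Sigma_K(\la+i\ep)\uhr\cH_\la$ tend weakly to $S_\Theta(\la)$ as $\ep\to+0$. Where $S_\Theta(\la)$ is isometric, the convergence is then strong.

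By Lemma~\ref{key} and Theorem~\ref{main}, this is equivalent to the a.e.\ convergence of $\sigma_z[f,g]$ for all $f,g\in\gH$. It suffices to check the latter for $f,g$ in a total subset of $\gH^{ac}(A_0)$. In particular, the property depends only on the pair $\{A_\Theta,A_0\}$, and not on $\Pi$ or $K$.

We shall use the following identity for selfadjoint operators $H_0,H_1$. Write $R_1(i)-R_0(i)=D=G_1^*G_2$ and
\[
B_j(z)=I+(z-i)R_j(z)=\bigl(I-(z-i)R_j(i)\bigr)^{-1}.
\]
Then $R_1-R_0=B_1DB_0$ and $B_1=B_0+(z-i)B_0DB_1$ at the point $z$, whence
\begin{equation}\label{fact}
R_1(z)-R_0(z)=B_0(z)G_1^*\bigl[I+(z-i)G_2B_1(z)G_1^*\bigr]G_2B_0(z).
\end{equation}

\begin{prop}\label{pointwise}
Formula \eqref{limformula} holds pointwise, for every boundary triplet with $A_0=A^*\uhr\ker\Gamma_0$ and every admissible $K$, in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $R_\Theta(i)-R_0(i)$ is of trace class;
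\item[\rm(ii)] the assumptions of Theorem~{\rm\ref{literal}(ii)} are satisfied.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This is the standard trace class argument. The wave operators exist by (BK). Choose Hilbert--Schmidt operators $G_1,G_2$ in \eqref{fact}, and let $Z(z)$ be the square bracket. Then
\begin{multline*}
\sigma_z[f,g]=\frac\ep\pi\bigl(R_0(z)f,R_0(z)g\bigr)\\
+\frac{2i}\pi\bigl(Z(z)\,\ep G_2B_0(z)R_0(\bar z)f,\ \ep G_1B_0(z)^*R_0(z)g\bigr).
\end{multline*}
Since $2i\ep R_0(z)R_0(\bar z)=R_0(z)-R_0(\bar z)$, all factors converge a.e.\ by (F) and (BE).

(ii) Let $v,w,\tilde v,x$ be as in Lemma~\ref{eigen}. Then
\[
R_\Theta(\bar z)x-R_0(\bar z)\Phi^*v=\Psi_+\frac w{\cdot-\bar z},\qquad R_\Theta(z)x-R_0(z)\Phi^*\tilde v=\Psi_-\frac w{\cdot-z}.
\]
Put $a=w/(\cdot-\bar z)$ and $w_-=P_-w$. Then $\ep\|a\|^2\le\pi\|w\|_\infty^2$ and $P_-a=(w_--w_-(\bar z))/(\cdot-\bar z)$. Hence
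\[
\ep\|P_-a\|^2=\int_\R\frac{\ep\,\|w_-(t)\|^2}{|t-z|^2}\,dt-\pi\|w_-(\bar z)\|^2\longrightarrow0\quad\text{a.e.}
\]
by Fatou's theorem. So $\sqrt\ep\,\Psi_+a\to0$ a.e.\ by \eqref{Psi1}. The term with $\Psi_-$ is treated in the same way. As $U_\Theta(z)R_\Theta(\bar z)=R_\Theta(z)$, we get
\[
\sigma_z[\Phi^*v,g]=\frac\ep\pi\bigl(R_0(z)\Phi^*\tilde v,R_0(z)g\bigr)+o(1)\quad\text{a.e.},
\]
which converges by (F). The vectors $\Phi^*v$ are total in $\gH^{ac}(A_0)$.
\end{proof}

The next theorem shows that neither assumption can be relaxed in the natural way.

\begin{thm}\label{counter}
Let $a_1\ge a_2\ge\dots>0$ and $\sum a_n=\infty$. For each of the properties
\begin{enumerate}
\item[\rm(a)] $s_n\bigl(R_\Theta(i)-R_0(i)\bigr)\le a_n$ for all $n$,
\item[\rm(b)] $M(\la+i0)$ exists in the operator norm for a.e.\ $\la$,
\end{enumerate}
there is a densely defined closed simple symmetric operator $A$ with selfadjoint extensions $A_\Theta$, $A_0$ having this property, such that the wave operators exist and are complete, but \eqref{limformula} does not hold pointwise. More precisely, for every boundary triplet with $A_0=A^*\uhr\ker\Gamma_0$ and every admissible $K$, the family $Q(\la)\Sigma_K(\la+i\ep)\uhr\cH_\la$ has no weak limit for $\la$ in a set of positive measure.
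\end{thm}

The proof rests on a stability lemma and an explicit model.

\begin{lem}\label{stable}
For each $\beta>0$ there is $\tau>0$ with the following property. If $H_0,H_1$ are selfadjoint and $\|R_1(i)-R_0(i)\|_1\le\tau$, then
\[
\sup_{0<\ep\le1}\|U_1(\la+i\ep)-U_0(\la+i\ep)\|\le\beta
\]
for all $\la\in(0,1)$ outside a set of measure less than $\beta$.
\end{lem}

\begin{proof}
Otherwise there are pairs $H_{0m},H_{1m}$ violating the conclusion whose resolvent differences at $i$ are $G_{1m}^*G_{2m}$ with $\|G_{jm}\|_2\le2^{-m}$. Apply (BE) to the operators $\bigoplus_mH_{lm}$ and the Hilbert--Schmidt operators $\bigoplus_m2^{m/2}G_{jm}$. For a.e.\ $\la$ we obtain
\[
\|G_{jm}R_{lm}(z)G_{km}^*\|\le c_\la2^{-m}\qquad\text{for all }j,k,l,m\text{ and }0<\ep\le1.
\]
For any resolvent, $\ep\|GR(z)\|^2=\ep\|GR(\bar z)\|^2\le\|GR(z)G^*\|$. So \eqref{fact} gives
\[
\|U_{1m}(z)-U_{0m}(z)\|=2\ep\|R_{1m}(z)-R_{0m}(z)\|\le c'_\la2^{-m}.
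\]
The suprema thus tend to zero a.e., hence in measure on $(0,1)$. This is a contradiction.
\end{proof}

To describe the model, let $m_k$, $k\ge1$, be integers with
\begin{equation}\label{mk}
0\le m_k\le8^k,\qquad m_k8^{-k}\to0,\qquad\sum m_k8^{-k}=\infty.
\end{equation}
Starting from $0$, lay end to end modulo one first $m_1$ intervals of length $8^{-1}$, then $m_2$ intervals of length $8^{-2}$, and so on. This gives distinct $8$-adic intervals $I_1,I_2,\dots\subset[0,1)$ with lengths $\ell_n$ and centres $c_n$. The sequence splits into infinitely many consecutive partitions of $[0,1)$.

Let $h$ take the values $1,-1,-1,1,-1,1,1,-1$ on the eighths of $[-\frac12,\frac12)$ and vanish elsewhere. This function is orthogonal to all polynomials of degree at most two. Put
\[
h_n(x)=\ell_n^{-1/2}h\bigl((x-c_n)/\ell_n\bigr),\qquad r_n(x)=(x-c_n)h_n(x).
\]
If $I_m\subsetneq I_n$, then $h_n$ and $r_n$ are affine on $I_m$. Also $(h_n,r_n)=0$. Hence all the functions $h_n,r_n$ are mutually orthogonal in $L^2(0,1)$, with $\|h_n\|=1$ and $\|r_n\|=\ell_n/\sqrt{12}$.

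Let $H_0$ be multiplication by $x$ in $L^2(0,1)$, let $P$ be the orthogonal projection onto the closed span of the $h_n$, and put
\[
\Omega=I-2P,\qquad H_1=\Omega H_0\Omega.
\]
From $H_0h_n=c_nh_n+r_n$ we get
\begin{equation}\label{pert}
H_1-H_0=-2\sum_n(r_n\otimes h_n+h_n\otimes r_n).
\end{equation}
The nonzero eigenvalues of this operator are $\pm\ell_n/\sqrt3$, with eigenfunctions supported in $I_n$.

\begin{lem}\label{model}
One has $W_\pm(H_1,H_0)=\Omega$. There is an absolute constant $b>0$ such that the form \eqref{sigma} of $\{H_1,H_0\}$ and the constant function $1$ satisfy
\begin{equation}\label{osc}
\limsup_{\ep\to+0}\re\sigma_z[1,1]-\liminf_{\ep\to+0}\re\sigma_z[1,1]\ge b
\end{equation}
for all $\la$ in a subset of $(0,1)$ of measure at least $b$.
\end{lem}

\begin{proof}
The Fourier transform of $h$ obeys $|\hat h(t)|\le c\min(|t|,|t|^{-1})$. Since $m_k8^{-k}\to0$,
\[
\|Pe^{-itx}\|^2=\sum_km_k8^{-k}|\hat h(8^{-k}t)|^2\longrightarrow0,\qquad|t|\to\infty.
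\]
The exponentials are total in $L^2(0,1)$, so $Pe^{-itH_0}\to0$ strongly. Therefore
\[
e^{itH_1}e^{-itH_0}=\Omega-2\Omega e^{itH_0}Pe^{-itH_0}\to\Omega
\]
strongly. The scattering operator is the identity, and by Lemma~\ref{abel} the upper limit in \eqref{osc} is at least $1$ for a.e.\ $\la\in(0,1)$.

Put $\phi_z=\sqrt{\ep/\pi}\,(x-\bar z)^{-1}$ and $\psi_z=\sqrt{\ep/\pi}\,(x-z)^{-1}=U_0(z)\phi_z$. Then $\sigma_z[1,1]=(U_0(z)\Omega\phi_z,\Omega\psi_z)$, and so
\[
\re\sigma_z[1,1]=\|\phi_z\|^2-2\|y_z\|^2\le1-2\|y_z\|^2,\qquad y_z:=U_0(z)P\phi_z-P\psi_z.
\]
Using $P(xh_n)=c_nh_n$ and $(x-\bar z)\phi_z=(x-z)\psi_z$ we compute
\begin{align*}
(y_z,(x-\bar z)h_n)&=(c_n-\bar z)(\phi_z,h_n)-(c_n-z)(\psi_z,h_n)\\
&=(\psi_z-\phi_z,r_n)=\frac{2i\ep^{3/2}}{\sqrt\pi}\int\frac{r_n(x)}{|x-z|^2}\,dx.
\end{align*}
For $z=c_n+\ell_n\zeta$ a change of scale gives
\[
\|y_z\|\ge\vartheta(\zeta):=\frac{2(\im\zeta)^{3/2}}{\sqrt\pi\,\|(t-\bar\zeta)h\|}\Bigl|\int\frac{t\,h(t)}{|t-\zeta|^2}\,dt\Bigr|.
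\]
The function $\vartheta$ is continuous in $\C_+$. It does not vanish identically above $(-\frac12,\frac12)$, because the Poisson integral of $th(t)$ has nonzero boundary values there. Choose $\kappa>0$, an interval $I^*\subset(-\frac12,\frac12)$, and $0<b\le|I^*|$ with $2\vartheta(t+i\kappa)^2\ge b$ for $t\in I^*$. Then
\[
\re\sigma_{\la+i\kappa\ell_n}[1,1]\le1-b\qquad\text{for }\la\in c_n+\ell_nI^*.
\]
For each of the partitions mentioned above, these intervals cover a set of measure $|I^*|$. So the set of points lying in infinitely many of them has measure at least $|I^*|\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{counter}}]
Let $\tau$ correspond to $\beta=b/3$ in Lemma~\ref{stable}. In each of the two cases we first construct bounded selfadjoint operators $L_0,L_1,L'\ge-\frac12$ in a space $\gL\supseteq L^2(0,1)$ such that
\begin{itemize}
\item $H_0$ is an orthogonal summand of $L_0$, and $\|L_1-L'\|_1\le\tau/2$;
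\item the wave operators of $\{L',L_0\}$ exist and are complete, and the conclusion \eqref{osc} of Lemma~\ref{model} holds for this pair.
\end{itemize}

\emph{Step 1: case} (a). Passing to a smaller sequence we may assume that $a_1<1$ and $a_n\to0$. Let $n_k$ be the number of indices $n$ with $8^{-k}\le a_{2n}/4<8^{1-k}$. The numbers $p_k=\min(1,n_k8^{-k})$ are not summable. By the Abel--Dini theorem,
\[
m_k=\bigl\lfloor8^kp_k/(1+p_1+\dots+p_k)\bigr\rfloor
\]
satisfy \eqref{mk}. Since $m_k\le n_k$, we have $\ell_n\le a_{2n}/4$. So $s_n(H_1-H_0)\le a_n/4$ by \eqref{pert}. Take $\gL=L^2(0,1)$, $L_0=H_0$ and $L_1=L'=H_1$.

\emph{Step 2: case} (b). The idea is to produce \eqref{pert} as a second order effect of a Hilbert--Schmidt coupling to auxiliary levels. Take $m_k=0$ for $k<k_0$ and $m_k=\lfloor8^k/k\rfloor$ for $k\ge k_0$. List every interval twice and write $H_1-H_0=\sum\nu_j\varphi_j\otimes\varphi_j$ with orthonormal $\varphi_j$ supported in $I_j$. Then $|\nu_j|\le\ell_j$ and $\|(H_1-c_j)\varphi_j\|\le2\ell_j$. The number $\varrho=\sum\ell_j^{5/4}$ is finite and tends to zero as $k_0\to\infty$.

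Let $\gL=L^2(0,1)\oplus\ell^2$ and let $e_j$ be the standard basis of $\ell^2$. Put $\alpha_j=\arcsin\ell_j^{1/4}$ and $\Delta_j=-\nu_j\ell_j^{-1/2}$. Let $Z$ be the unitary operator which rotates the span of $\varphi_j,e_j$ by the angle $\alpha_j$ for each $j$ and is the identity on the complement of these planes. Then $Z-I$ is compact. With $H'=H_1\oplus\diag(c_j)$ define
\begin{gather*}
L_0=H_0\oplus2I,\qquad L'=Z\Bigl(H'+\sum\Delta_je_j\otimes e_j\Bigr)Z^*,\\
L''=H'+\sum\Delta_jZe_j\otimes Ze_j.
\end{gather*}
The operator $Z^*L'Z$ is the orthogonal sum of $H_1$ and a diagonal operator. As $Z-I$ is compact, the wave operators of $\{L',L_0\}$ equal $Z(\Omega\oplus0)$ and are complete. Since $\phi_z$ and $\psi_z$ tend weakly to zero, $\sigma_z[1,1]$ for this pair differs from its value for $\{H_1,H_0\}$ by $o(1)$. So \eqref{osc} is preserved.

If $Z_j$ denotes the $j$th rotation alone, then
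\[
\|L'-L''\|_1=\|[Z,H']\|_1\le\sum_j\|[Z_j-I,H'-c_j]\|_1\le8\sum_j\alpha_j\ell_j=O(\varrho).
\]
Because $\Delta_j\sin^2\alpha_j=-\nu_j$, the block form of $L''$ is
\[
L''=\begin{pmatrix}H_0&G^*\\G&2+\Xi\end{pmatrix},\qquad\Xi=\diag(c_j+\Delta_j\cos^2\alpha_j-2),
\]
where $\|G\|_2^2\le\sum\Delta_j^2\sin^2\alpha_j\le\varrho$ and $\|\Xi^{-1}\|\le2$. Put
\[
L_1=L''+(G^*\Xi^{-1}G\oplus0)=L_0+J_0\Xi J_0^*,\qquad J_0=\begin{pmatrix}G^*\Xi^{-1}\\I\end{pmatrix}.
\]
Then $\|L_1-L'\|_1=O(\varrho)$, and all requirements are met for large $k_0$. Moreover, the range of $(L_1+1)^{-1}-(L_0+1)^{-1}$ lies in
\begin{equation}\label{graph}
(L_0+1)^{-1}\ran J_0=\bigl\{(G_0q,q):q\in\ell^2\bigr\},\qquad G_0=3(H_0+1)^{-1}G^*\Xi^{-1}.
\end{equation}
This is the graph of a Hilbert--Schmidt operator.

\emph{Step 3: passage to a densely defined symmetric operator.} In both cases put $D=(L_1+1)^{-1}-(L_0+1)^{-1}$. Let $\gH=\gL\oplus\ell^2(\mathbb N,\gL)$ and
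\[
A_0=L_0\oplus C,\qquad C(y_j)_{j\ge1}=((j+1)y_j)_{j\ge1}.
\]
Take an injective operator $\eta\in[\gL]$ with $\|\eta\|_1\le\frac12$ and define $J:\gL\to\gH$ by $Jk=(k,(j^{-1}\eta k)_{j\ge1})$. Then $\|J\|^2\le2$, $J$ is bounded below, and $\ran J\cap\dom A_0=\{0\}$. The last property shows that the bounded selfadjoint operator $(A_0+1)^{-1}+JDJ^*$ is injective. So there is a selfadjoint operator $A_1$ with
\[
(A_1+1)^{-1}=(A_0+1)^{-1}+JDJ^*.
\]
Let $\cN=J\,\overline{\ran}\,D$ and $A=A_0\uhr(A_0+1)^{-1}\cN^\perp$. This operator is closed and symmetric. It is densely defined because $\cN\cap\dom A_0=\{0\}$, and $\ker(A^*+1)=\cN$. Since $DJ^*$ vanishes on $\cN^\perp$, $A_1$ is an extension of $A$. Thus $A_1=A_\Theta$ in any boundary triplet with $A_0=A^*\uhr\ker\Gamma_0$.

The resolvent difference of $A_1$ and $L_1\oplus C$ at $-1$ is $JDJ^*-(D\oplus0)$, and its trace norm is $O(\|\eta\|_1)$. Passing from the point $-1$ to the point $i$ multiplies a resolvent difference on both sides by operators of norm at most $\sqrt2$. For small $\eta$ we therefore have
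\[
\|(A_1-i)^{-1}-(L'\oplus C-i)^{-1}\|_1\le\tau.
\]
By (BK) and the chain rule, the wave operators of $\{A_1,A_0\}$ exist and are complete. By Lemma~\ref{stable}, the values $\sigma_z[1,1]$ for $\{A_1,A_0\}$ and for $\{L'\oplus C,A_0\}$ differ by at most $b/3$ for all $0<\ep\le1$, except for $\la$ in a set of measure less than $b/3$. In view of \eqref{osc}, $\sigma_z[1,1]$ for $\{A_1,A_0\}$ diverges on a set of positive measure.

In case (a) we have
\[
s_n\bigl(R_\Theta(i)-R_0(i)\bigr)\le4s_n(D)\le4s_n(H_1-H_0)\le a_n.
\]
In case (b) let $P_0$ be the orthogonal projection onto $L^2(0,1)$. Since $\ran\gamma(-1)=\cN$, \eqref{graph} shows that $P_0\gamma(-1)$ is a Hilbert--Schmidt operator. The spectrum of $A_0$ on $\ker P_0$ consists of integers. So
\[
M(z)=M(-1)+(z+1)\gamma(-1)^*\bigl(I+(z+1)R_0(z)\bigr)\gamma(-1)
\]
converges in norm a.e.\ by (BE).

Finally we remove the selfadjoint part of $A$. This affects neither completeness nor (a) or (b), and by (F) it changes $\sigma_z$ only by a term which converges a.e. Lemma~\ref{key} now gives the assertion.
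\end{proof}

\begin{rem}
In case (b) the operator $S_\Theta(\la)$ is unitary. By Theorem~\ref{literal}(i) and Proposition~\ref{pointwise}(ii), the right-hand side of \eqref{formula} fails to be densely defined on a set of positive measure. So the literal formula \eqref{formula} can be false for a complete scattering system whose Weyl function has boundary values in norm.
\end{rem}

\section{Sturm--Liouville operators with operator potentials}\label{s6}

Let $T=T^*\in[\cH]$ and let $A=-\frac{d^2}{dx^2}+T$ in $L^2(\R_+,\cH)$ be defined on all $f\in W^2_2(\R_+,\cH)$ with $f(0)=f'(0)=0$. This operator is simple, and $\Gamma_0f=f(0)$, $\Gamma_1f=f'(0)$ define a boundary triplet with $M(z)=i\sqrt{z-T}$, cf.\ \cite{MN}. The Weyl function is norm continuous up to the real axis. With $K=I$ we have
\[
Y(\la)=(\la-T)_+^{1/4},\qquad\cH_\la=E_T((-\infty,\la))\cH.
\]

\begin{prop}
For every selfadjoint relation $\Theta$ in $\cH$ the wave operators \eqref{wave} exist, and
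\[
S_\Theta(\la)=I_{\cH_\la}+2i\lim_{\ep\to+0}(\la-T)_+^{1/4}\bigl(\Theta-i\sqrt{\la+i\ep-T}\,\bigr)^{-1}(\la-T)_+^{1/4}
\]
in the sense of Theorem~{\rm\ref{main}(i)}.
\end{prop}

\begin{proof}
Existence follows by Cook's method. Let $\chi$ be a smooth function which vanishes near $0$ and equals $1$ for $x\ge1$. It maps $\dom A_0$ into $\dom A$, and $A_\Theta\chi-\chi A_0=-2\chi'\frac d{dx}-\chi''$ for every $\Theta$. Let $f(x)=\varphi(x)h$, where $h\in\cH$ and the sine transform of $\varphi$ lies in $C_0^\infty(0,\infty)$. Then $e^{-itA_0}f$ and its derivative decay on $[0,1]$ faster than any power of $|t|$. Such $f$ are total, so the wave operators exist.

The functional calculus of $T$ gives $Y(\la)=Y(z)\kappa_z=\kappa_zY(z)$ with selfadjoint contractions $\kappa_z$ which tend strongly to $Q(\la)$. Hence
\[
2iY(\la)N(z)Y(\la)=\kappa_z(\Sigma(z)-I)\kappa_z,
\]
and Theorem~\ref{main} applies.
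\end{proof}

If $\dim\cH=\infty$ and $\Theta$ is bounded, then the resolvent difference is not compact. For $\Theta=0$ and $\la$ in the continuous spectrum of $T$, the inverse of $\Theta-M(\la)$ is unbounded. Nevertheless $\cD^\pm[M(\la)]=\ran(\la-T)_+^{1/4}$ is dense in $\cH_\la$, and Theorem~\ref{literal}(ii) gives $S_\Theta(\la)=-I$.

For $\Theta=-I$ one has $\cD^\pm[M(\la)]=\cH_\la$, so Theorem~\ref{literal}(ii) applies again. The functions $e^{-x}h$, $h\in\cH$, form a reducing subspace on which $A_\Theta$ acts as $T-1$, and this subspace is orthogonal to the ranges of $W_\pm$. If $T$ has an absolutely continuous part, then the wave operators are not complete. Thus completeness cannot be added to the conclusion of Theorem~\ref{literal}(ii).

\begin{thebibliography}{99}

\bibitem{Ad} V.~Adamyan, Scattering matrices for close singular selfadjoint perturbations of unbounded selfadjoint operators, arXiv:2203.13163.

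\bibitem{AP} V.M.~Adamyan, B.S.~Pavlov, Zero-radius potentials and M.G.~Krein's formula for generalized resolvents, Zap. Nauchn. Sem. LOMI 149 (1986), 7--23.

\bibitem{AGJ} W.O.~Amrein, V.~Georgescu, J.M.~Jauch, Stationary state scattering theory, Helv. Phys. Acta 44 (1971), 407--434.

\bibitem{Az} N.~Azamov, Absolutely continuous and singular spectral shift functions, Dissertationes Math. 480 (2011); arXiv:0810.2072.

\bibitem{BW} H.~Baumg\"artel, M.~Wollenberg, Mathematical Scattering Theory, Akademie-Verlag, Berlin, 1983.

\bibitem{BHS} J.~Behrndt, S.~Hassi, H.~de Snoo, Boundary Value Problems, Weyl Functions, and Differential Operators, Birkh\"auser, Cham, 2020.

\bibitem{BMN08} J.~Behrndt, M.M.~Malamud, H.~Neidhardt, Scattering matrices and Weyl functions, Proc. London Math. Soc. 97 (2008), 568--598; arXiv:math-ph/0604013.

\bibitem{BMN17} J.~Behrndt, M.M.~Malamud, H.~Neidhardt, Scattering matrices and Dirichlet-to-Neumann maps, J. Funct. Anal. 273 (2017), 1970--2025; arXiv:1511.02376.

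\bibitem{BE} M.Sh.~Birman, S.B.~\`Entina, The stationary approach in abstract scattering theory, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 401--430.

\bibitem{BK} M.Sh.~Birman, M.G.~Krein, On the theory of wave operators and scattering operators, Dokl. Akad. Nauk SSSR 144 (1962), 475--478.

\bibitem{CKS} K.D.~Cherednichenko, A.V.~Kiselev, L.O.~Silva, Functional model for extensions of symmetric operators and applications to scattering theory, Netw. Heterog. Media 13 (2018), 191--215; arXiv:1703.06220.

\bibitem{DM91} V.A.~Derkach, M.M.~Malamud, Generalized resolvents and the boundary value problems for Hermitian operators with gaps, J. Funct. Anal. 95 (1991), 1--95.

\bibitem{DM95} V.A.~Derkach, M.M.~Malamud, The extension theory of Hermitian operators and the moment problem, J. Math. Sci. 73 (1995), 141--242.

\bibitem{K} T.~Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.

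\bibitem{MN} M.M.~Malamud, H.~Neidhardt, On the unitary equivalence of absolutely continuous parts of self-adjoint extensions, J. Funct. Anal. 260 (2011), 613--638; extended version arXiv:0907.0650.

\bibitem{MP} A.~Mantile, A.~Posilicano, Asymptotic completeness and S-matrix for singular perturbations, J. Math. Pures Appl. 130 (2019), 36--67; arXiv:1711.07556.

\bibitem{N80} S.N.~Naboko, A functional model of perturbation theory and its applications to scattering theory, Trudy Mat. Inst. Steklov. 147 (1980), 86--114.

\bibitem{P} A.~Pushnitski, The spectral shift function and the invariance principle, J. Funct. Anal. 183 (2001), 269--320.

\bibitem{SF} B.~Sz.-Nagy, C.~Foias, Harmonic Analysis of Operators on Hilbert Space, North-Holland, Amsterdam, 1970.

\bibitem{Y} D.R.~Yafaev, Mathematical Scattering Theory: General Theory, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

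\end{document}
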